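# A short proof of Krikun's local limit theorem for random quadrangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krikun proved that uniform random quadrangulations of the sphere converge locally to a random infinite quadrangulation. We deduce this directly from Tutte's count of quadrangulations. The generating function of any ball has the form $a(x)+b(x)(1-12x)^{3/2}$ with Laurent polynomials $a$ and $b$, which never have to be computed. This gives convergence of ball probabilities. Tightness follows from the same algebraic observation, by cutting along paths.

## 1. Introduction

### The theorem

A *map* is a finite connected multigraph embedded in the sphere, up to orientation-preserving homeomorphism. All maps are rooted at an oriented edge, whose tail is the *root vertex*. A *quadrangulation* is a map whose faces all have degree 4. Recall that a map whose faces all have even degree is bipartite, and so has no loops.

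For $R\ge1$, the *ball* $B_R(Q)$ is the submap of a quadrangulation $Q$ formed by the vertices and edges of all faces that have a vertex at distance less than $R$ from the root vertex. Let $B_0(Q)$ be a point. Let $\mathcal Q$ be the completion of the set of quadrangulations for the metric
$$d(Q,Q')=\inf\{(1+R)^{-1}: B_R(Q)=B_R(Q')\}.$$
The points added by completion are the *infinite quadrangulations*. Let $Q_n$ be a uniform quadrangulation with $n$ faces, and let $\mu_n$ be its law.

**Theorem** (Krikun [13, Theorem 1]). *The measures $\mu_n$ converge weakly on $\mathcal Q$ to a probability measure $\mu$ supported on infinite quadrangulations.*

The limit is the uniform infinite planar quadrangulation. Krikun goes on to describe its hull perimeters by a branching process. Those further results are not treated here.

### Previous proofs

*By enumeration.* Krikun follows the approach of Angel and Schramm [2] for triangulations. He computes a two-variable generating function and its singular expansion. To show that no mass is lost in the limit, he decomposes hulls into layers, encodes the layers by a branching process, and verifies an Abel equation. The later treatment by peeling [9] rests on the enumeration of maps with a boundary of every length.

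*By trees.* Chassaing and Durhuus [8] constructed an infinite quadrangulation from well-labelled trees, and Ménard [14] identified it with Krikun's. The simplest proof I know is that of Curien, Ménard and Miermont [10]. It uses:

- the Cori–Vauquelin–Schaeffer bijection;
- the local convergence of labelled trees to a labelled Kesten tree, whose labels are unbounded below along the spine;
- an extension of the bijection to infinite trees, and the continuity of that extension.

The tree method has since been extended to many other models [3, 15, 16].

*For triangulations*, there are also tightness proofs that bound the root degree and then use re-rooting invariance (see [1]). Budzinski [6] obtains convergence from a classification of Markovian triangulations, building on [5].

### What is new

The contribution is the proof. Its only enumerative input is Tutte's formula [17] for the number of quadrangulations with $n$ faces:
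$$c_n=\frac{2\cdot 3^n\,(2n)!}{n!\,(n+2)!}. \tag{1}$$
This is an immediate corollary of the bijection with which the tree proofs begin. For completeness, the appendix recalls a short direct derivation.

Two observations replace the remaining machinery.

1. **The equation for quadrangulations with a boundary need not be solved.** Read as a recursion on the perimeter, it shows that all the relevant series lie in one ring. In that ring, convergence of coefficient ratios is immediate.
2. **Tightness needs no further estimate.** The same series bound the expected number of self-avoiding paths from the root, and hence the expected size of a ball.

Given (1), we use no trees, branching processes, two-variable generating functions, singularity analysis or degree estimates. Section 2 is the whole proof. Section 3 shows that the method also gives the law of the limit and its one-endedness.

The surgeries themselves are classical. Root decompositions go back to Tutte, and filling holes is the basic tool of [2, 13]. Cutting along a self-avoiding path is the "zipper" of [7, 11].

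## 2. The proof

### Step 1. A ring of series

Put $c_0=1$ and $C=\sum_{n\ge0}c_nx^n$. By (1) and the binomial theorem,
$$\frac{c_{n+1}}{c_n}=\frac{6(2n+1)}{n+3}\longrightarrow 12,
\qquad
T:=(1-12x)^{3/2}=1-18x+54x^2C. \tag{2}$$
Consider the set of formal Laurent series
$$\mathcal A=\{a+bT:\ a,b\in\mathbb Q[x,x^{-1}]\}.$$
It is a ring, because $T^2$ is a polynomial. It contains $x^{-1}$, and it contains $C$ by (2).

**Lemma 1.** *If $G=a+bT\in\mathcal A$, then $[x^n]G/c_n$ converges as $n\to\infty$, with limit $\lambda(G)=\frac38\,b(\frac1{12})$.*

*Proof.* Write $b$ as a finite sum $\sum_j b_jx^j$. By (2), for all large $n$,
$$\frac{[x^n]G}{c_n}=54\sum_j b_j\,\frac{c_{n-j-2}}{c_n}, \tag{3}$$
and $c_{n-j-2}/c_n\to12^{-j-2}$. ∎

### Step 2. Discs

For $p\ge1$, a *$2p$-disc* is a map with an outer face bounded by a simple cycle of length $2p$, and with one or more inner faces, all of degree 4. Its root is a boundary edge with the outer face on its right. Let $S_p(x)$ count $2p$-discs by their number of inner faces. Slitting open the root edge is a bijection from quadrangulations to 2-discs, so
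$$S_1=C-1.$$

**Filling holes.** Let $K$ be a map with distinguished faces, called *holes*, of degrees $2p_1,\dots,2p_k$, where $k\ge 0$. Each hole is the interior of a polygon, even if some sides or corners of the polygon are identified in $K$. Fix one side of each polygon. A *filling* of $K$ is obtained by gluing a $2p_i$-disc into the $i$th polygon, for each $i$, with its root on the fixed side.

Every way of subdividing the holes into quadrangles is a filling, and cutting along the edges of $K$ recovers the discs. So fillings, counted by the number of faces inside the holes, have generating function $S_{p_1}\cdots S_{p_k}$. In both uses below, the filled map determines its submap $K$, so different fillings give different maps.

**Lemma 2.** *$S_p\in\mathcal A$ for every $p\ge1$.*

*Proof.* Given a $2p$-disc, let $f$ be the inner face on the left of the root. Let $K$ be the submap formed by the boundary cycle and the edges of $f$. It is bipartite and has $E\le 2p+3$ edges, so there are finitely many possible $K$.

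Declare all faces of $K$ other than $f$ and the outer face to be holes, and let their degrees be $2p_1,\dots,2p_k$. The discs that give this $K$ are exactly its fillings. Hence
$$S_p=x\sum_K S_{p_1}\cdots S_{p_k}.$$

Summing the face degrees of $K$ gives $2E=2p+4+2\sum_i p_i$, so
$$p_1+\dots+p_k=E-p-2\le p+1.$$
Suppose some $p_i$ exceeds $p$. Then $k=1$, $p_1=p+1$ and $E=2p+3$. As $K$ has three faces, Euler's formula shows that it has $2p+2$ vertices. Thus $f$ is bounded by the root edge and a path of length 3 through two vertices not on the boundary. There is exactly one such $K$.

It follows that
$$S_p=xS_{p+1}+xP_p(S_1,\dots,S_p) \tag{4}$$
for some polynomial $P_p$ with integer coefficients. Therefore $S_{p+1}=x^{-1}S_p-P_p(S_1,\dots,S_p)$. Since $S_1\in\mathcal A$, the lemma follows by induction. ∎

For example, $P_1(s)=2(1+s)^2$ gives $S_2=x+10x^2+90x^3+\cdots$, in agreement with the exact enumeration in [4]. We never need to know $P_p$.

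### Step 3. Ball probabilities converge

**Lemma 3.** *Let $K$ be the ball of radius $R\ge1$ of some quadrangulation. Then $\pi_R(K)=\lim_n\mathbb P(B_R(Q_n)=K)$ exists.*

*Proof.* Call a vertex of $K$ *near* if its distance in $K$ from the root vertex is less than $R$. Declare the faces of $K$ with no near vertex to be holes. Let their degrees be $2p_1,\dots,2p_k$, and let $m$ be the number of other faces.

Suppose $B_R(Q)=K$. Then $K$ contains every path of $Q$ of length at most $R$ from the root vertex. So the near vertices are exactly the vertices at distance less than $R$ in $Q$, and the faces of $K$ around them are faces of $Q$. Hence $Q$ is a filling of $K$.

Conversely, filling $K$ adds no edge at a near vertex. It therefore changes neither the set of vertices at distance less than $R$ nor the faces around them. So every filling has ball $K$.

The quadrangulations with $B_R(Q)=K$ thus have generating function
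$$x^mS_{p_1}\cdots S_{p_k}. \tag{5}$$
This lies in $\mathcal A$ by Lemma 2, and Lemma 1 applies. ∎

### Step 4. No mass escapes

**Lemma 4.** *For each $R\ge1$, we have $\sum_K\pi_R(K)=1$.*

*Proof.* Take a quadrangulation with $n$ faces and a self-avoiding path of length $p$ whose first step is the root edge. Slit the sphere along the path, and root the result at the left copy of the root edge. This gives a $2p$-disc with $n$ inner faces. Zipping up its boundary from the root vertex recovers both the quadrangulation and the path.

So the expected number of such paths in $Q_n$ is at most $[x^n]S_p/c_n$. The same bound holds for paths whose first step is the reversed root edge, since reversing the root preserves $\mu_n$.

Every vertex $v$ of $B_R(Q_n)$ is the endpoint of a path of one of these two kinds, of length at most $R+2$. Indeed, $v$ is within distance $R+1$ of the root vertex. Take a shortest path to $v$ from the closer end of the root edge. It avoids the other end, so we may prepend the root edge, suitably oriented. Therefore
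$$\mathbb E\big[\text{number of vertices of }B_R(Q_n)\big]\le 2\sum_{p=1}^{R+2}\frac{[x^n]S_p}{c_n}. \tag{6}$$
By Lemmas 1 and 2 the right side converges, so it is bounded in $n$.

There are only finitely many balls with a given number $V$ of vertices. To see this, let the ball have $E$ edges and $F$ faces, of which $m$ are not holes. Every face has degree at least 2, so Euler's formula gives
$$V-2=E-F=\sum_f\Big(\frac{\deg f}{2}-1\Big)\ge m.$$
Every edge lies on one of those $m$ quadrangles, so $E\le4m\le 4V$.

By (6) and Markov's inequality, for each $\varepsilon>0$ there is therefore a finite set of balls that contains $B_R(Q_n)$ with probability at least $1-\varepsilon$, for all $n$. Thus $\sum_K\pi_R(K)\ge1-\varepsilon$. Fatou's lemma gives $\sum_K\pi_R(K)\le1$. ∎

### Step 5. Conclusion

The rest is standard. By Lemmas 3 and 4 and Scheffé's lemma, the law of $B_R(Q_n)$ converges to $\pi_R$ in total variation. Since $B_R$ is a function of $B_{R+1}$, the laws $\pi_R$ are consistent. A point of $\mathcal Q$ is the same thing as a consistent sequence of balls, one of each radius. Kolmogorov's extension theorem therefore gives a probability measure $\mu$ on $\mathcal Q$ under which $B_R$ has law $\pi_R$ for every $R$.

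Let $U\subset\mathcal Q$ be open. Let $U_R$ be the union of those sets $\{B_R=K\}$ that are contained in $U$. Then $U_R\uparrow U$, and
$$\liminf_n\mu_n(U)\ge\lim_n\mu_n(U_R)=\mu(U_R)\xrightarrow[R\to\infty]{}\mu(U).$$
By the portmanteau theorem, $\mu_n\to\mu$ weakly.

Finally, each finite quadrangulation $Q$ is an isolated point of $\mathcal Q$, since its balls of large radius have no holes. Hence $\mu(\{Q\})\le\liminf_n\mu_n(\{Q\})=0$. The finite quadrangulations thus form a countable open set of measure zero. This proves the theorem. ∎

## 3. Two by-products

This section is not needed for the theorem. Put $x_0=1/12$. The binomial series $T$ converges at $x_0$ with sum 0. So each $G=a+bT\in\mathcal A$ converges there, and $G(x_0)=a(x_0)$.

**Corollary 5.** *In the notation of Lemma 3, $\mathbb P(B_R(Q_n)=K)$ agrees for all large $n$ with a rational function of $n$. It equals $\pi_R(K)+O(1/n)$, where $\pi_R(K)$ is the rational number*
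$$\pi_R(K)=x_0^m\sum_{i=1}^k\lambda(S_{p_i})\prod_{j\ne i}S_{p_j}(x_0). \tag{7}$$

*Proof.* By (2), the right side of (3) is a rational function of $n$. A convergent rational function approaches its limit at rate $O(1/n)$.

If $G=a+bT$ and $H=\tilde a+\tilde bT$, the coefficient of $T$ in $GH$ is $a\tilde b+\tilde ab$. Lemma 1 then gives the Leibniz rule
$$\lambda(GH)=G(x_0)\lambda(H)+H(x_0)\lambda(G).$$
Apply it to (5), noting that $\lambda(x^m)=0$. ∎

Formula (7) is the analogue of a formula of [2] for triangulations. Rational limiting probabilities for patterns in general maps appear in [18].

**Corollary 6** (see [10, 13]). *Under $\mu$, the quadrangulation almost surely has one end: for every $R$, exactly one hole of $B_R$ contains infinitely many faces.*

*Proof.* Fix $R$, $K$ and a hole $i$. Prescribe finite discs for all the other holes, with $N$ inner faces in total. Consider the event that $B_R=K$ and that those holes are filled as prescribed. It depends only on a ball of sufficiently large radius, and its generating function is $x^{m+N}S_{p_i}$. Its $\mu$-probability is therefore $x_0^{m+N}\lambda(S_{p_i})$.

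Sum over the prescribed discs. This shows that the $i$th term of (7) is the probability that $B_R=K$ and all holes other than the $i$th have finite contents. These $k$ events are almost surely disjoint, because the quadrangulation is almost surely infinite. By (7), they exhaust $\{B_R=K\}$ up to a null set. ∎

## Appendix. Tutte's formula

We recall the classical quadratic method, which is independent of the lemmas above. Let $W_p(x)$ count maps whose outer face, on the right of the root, has degree $2p$ and need not be simple. All other faces are quadrangles and have weight $x$. Then $W_0=1$ and $W_1=C$.

Deleting the root edge either disconnects the map or merges a quadrangle with the outer face. So, for $p\ge1$,
$$W_p=\sum_{i+j=p-1}W_iW_j+xW_{p+1}.$$
For $W=\sum_{p\ge0}W_py^p$, this reads $y^2W^2+(x-y)W+y-x-xyC=0$. Completing the square,
$$(2y^2W+x-y)^2=-4(1-xC)y^3+(1+4x)y^2-2xy+x^2.$$
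By iteration, the equation $Y=x+2Y^2W(x,Y)$ has a solution $Y\in x\mathbb Q[[x]]$. The left side above and its $y$-derivative vanish at $y=Y$, so $Y$ is a multiple root of the cubic on the right. The discriminant of that cubic,
$$-16x^4\big(27x^2C^2+(1-18x)C+16x-1\big),$$
therefore vanishes. Equivalently, $(1-18x+54x^2C)^2=(1-12x)^3$. Taking the square root with constant term 1 and expanding gives (1).
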